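# Shifted-Laplacian preconditioning with and without trapping: how many GMRES iterations does a given shift cost?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study GMRES for the Helmholtz equation with wavenumber $k$ in dimension $d=2,3$, preconditioned by the shifted Laplacian, i.e., by the same problem with $k^2$ replaced by $k^2+\mathrm i\varepsilon$. For nontrapping problems the number of iterations is known to be bounded when $\varepsilon/k$ is small, but in practice $\varepsilon\sim k^2$. We determine the order of the number of iterations, for the worst right-hand side, throughout the range $0<\varepsilon\le k^2$. It is $1+\varepsilon/k$ for nontrapping problems, and no medium does better. Thus the largest shift giving $k$-independent convergence has order exactly $k$. Under arbitrary trapping the number is $O(1+\varepsilon k^{d-2})$ at most frequencies, on every mesh, and for smooth scatterers it is $O(k^d)$ at every frequency. An explicit smooth medium shows that both bounds are sharp. The upper bounds come from a "cluster plus outliers" estimate that needs no assumptions on eigenvalues or eigenvectors.

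## 1 Introduction

### 1.1 Statement of the problem

A standard way of solving the Helmholtz equation at high frequency is to discretise it with finite elements, precondition with an absorbing version of the same problem, and apply GMRES. We describe these steps in turn.

Throughout, $k\ge1$ and $0<\varepsilon\le k^2$. The constants hidden in $\lesssim$, $\gtrsim$ and $\sim$ depend only on the geometry, the coefficients, and the constants in the assumptions of the result concerned.

#### 1.1.1 The Helmholtz problem.

Let $d\in\{2,3\}$. The obstacle $\Omega_-\subset\mathbb R^d$ is open, bounded, Lipschitz and possibly empty, and its exterior $\Omega_+$ is connected. The medium is described by a symmetric matrix $A(x)$ and a scalar $n(x)$, both real, measurable, bounded and uniformly positive. Fix a bounded Lipschitz domain $\Omega_{\rm tr}$ containing $\overline{\Omega_-}$, $\operatorname{supp}(I-A)$ and $\operatorname{supp}(1-n)$. Set $\Omega:=\Omega_{\rm tr}\cap\Omega_+$, $\Gamma:=\partial\Omega_{\rm tr}$, and $P:=-n^{-1}\nabla\cdot(A\nabla)$. The problem is

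$$
(P-k^2)u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega_-,\qquad \partial_\nu u=T_ku\ \text{ on }\Gamma. \tag{1.1}
$$

Here *either* $T_k=\mathrm ik$ (the impedance condition) *or* $\Omega_{\rm tr}$ is a ball and $T_k$ is the outgoing Dirichlet-to-Neumann (DtN) map.

Let $H:=\{v\in H^1(\Omega):v=0\text{ on }\partial\Omega_-\}$, and write

$$
(u,v):=\int_\Omega n\,u\overline v,\qquad e(u,v):=\int_\Omega A\nabla u\cdot\nabla\overline v,\qquad \|v\|^2:=(v,v),\qquad \|v\|_{H^1_k}^2:=e(v,v)+k^2\|v\|^2 .
$$

The sesquilinear form of (1.1) is $a_k(u,v):=e(u,v)-k^2(u,v)-\langle T_ku,v\rangle_\Gamma$. Both choices of $T_k$ satisfy

$$
\operatorname{Re}\langle T_kv,v\rangle_\Gamma\le0,\qquad \operatorname{Im}\langle T_kv,v\rangle_\Gamma\ge0,\qquad |\langle T_ku,v\rangle_\Gamma|\lesssim\|u\|_{H^1_k}\|v\|_{H^1_k}; \tag{1.2}
$$

for the DtN map see [21, Lemma 3.3].

#### 1.1.2 The Galerkin method and the shifted Laplacian.

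Let $V$ be either $H$ or a nonzero finite-dimensional subspace of $H$, and let $\mathcal H$ be its closure in the norm $\|\cdot\|$. Define the operator $L$ on $\mathcal H$ by $(Lu,v)=a_k(u,v)$ for all $v\in V$. We write $R:=L^{-1}$ when this exists, and $R_H$ for this operator when $V=H$.

By (1.2), $L$ has compact resolvent and $\operatorname{Im}(Lu,u)\le0$, so $\|(L-\mathrm i\varepsilon)^{-1}\|\le\varepsilon^{-1}$. The operator $L-\mathrm i\varepsilon$ is the *shifted Laplacian*. Preconditioning with it, on either side, gives

$$
B:=L(L-\mathrm i\varepsilon)^{-1}=I+\mathrm i\varepsilon(L-\mathrm i\varepsilon)^{-1},\qquad\text{with}\qquad B^{-1}=I-\mathrm i\varepsilon R . \tag{1.3}
$$

Since $\|(L-\mathrm i\varepsilon)u\|^2-\|(L+\mathrm i\varepsilon)u\|^2=-4\varepsilon\operatorname{Im}(Lu,u)\ge0$,

$$
W:=I-2B=-(L+\mathrm i\varepsilon)(L-\mathrm i\varepsilon)^{-1}\qquad\text{satisfies}\qquad\|W\|\le1. \tag{1.4}
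$$

#### 1.1.3 The number of GMRES iterations.

Started from the residual $b$, GMRES minimises $\|q(B)b\|$ at step $m$ over all polynomials $q$ of degree at most $m$ with $q(0)=1$. For $0<\delta\le1/2$ we define

$$
m(\delta):=\inf\Big\{m\ :\ \min_{\deg q\le m,\ q(0)=1}\|q(B)b\|\le\delta\|b\|\ \text{ for every }b\in\mathcal H\Big\}.
$$

Observe that $m(\delta)\ge m(1/2)\ge1$ and $m(\delta\delta')\le m(\delta)+m(\delta')$.

When $V$ is finite dimensional, one usually runs GMRES on the preconditioned Galerkin matrix in the Euclidean norm. If $\mathbf M$ is the mass matrix, this distorts relative residuals by at most $\chi:=\operatorname{cond}(\mathbf M)^{1/2}$, and hence changes $m(\delta)$ by a factor of at most $1+\lceil\log_2\chi\rceil$. For nodal bases of fixed degree on quasi-uniform meshes, $\chi\lesssim1$. The Helmholtz bounds below then also hold, up to constants, for Euclidean GMRES.

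#### 1.1.4 Trapping and quasimodes.

We call (1.1) *nontrapping* if $\|R_H\|\lesssim k^{-1}$ for all $k\ge1$. This holds for constant coefficients in star-shaped geometries [4, 17], and, with the DtN condition, for smooth obstacles and coefficients that trap no rays [10]. When rays are trapped, $\|R_H\|$ can be exponentially large in $k$.

Our lower bounds use approximate solutions that exist at every large frequency, rather than only along a sequence.

**Definition 1.1 (Quasimodes of order $\beta$).** The problem (1.1) has quasimodes of order $\beta\ge1$ if, for every sufficiently large real $\kappa$, there is $u_\kappa\in C_c^\infty(\Omega)$ with

$$
\|u_\kappa\|=1,\qquad\|(P-\kappa^2)u_\kappa\|\le C\kappa^{2-\beta},\qquad\|u_\kappa\|_{H^s(\Omega)}\le C_s\kappa^s\quad(s\in\mathbb N),
$$

where $C$ and $C_s$ are independent of $\kappa$.

Every problem (1.1) has quasimodes of order $1$: multiply $\mathrm e^{\mathrm i\kappa x_1}$ by a cut-off supported where $A=I$ and $n=1$.

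**Theorem 1.2 (A medium with quasimodes of order $d$).** *Let $\Omega_-=\emptyset$. There exist $C^\infty$ coefficients $A$ and $n$ for which (1.1) has quasimodes of order $d$.*

### 1.2 Three questions (Q1–Q3) about the shifted Laplacian, and the goals of this paper

The complex shift was introduced in [8] and combined with multigrid in [9]. There $\varepsilon$ is a fixed multiple of $k^2$, and the number of iterations is observed to grow roughly linearly with $k$. The eigenvalues of $B$ lie in the disc $|z-1/2|\le1/2$ [12]. Since this disc reaches the origin and $B$ is not normal, that fact alone gives no iteration count.

Gander, Graham and Spence [11] asked how large the shift can be if convergence is to be independent of $k$. For star-shaped impedance problems they proved that it suffices for $\varepsilon/k$ to be small. In contrast, the analyses of multigrid [5] and additive Schwarz methods [14] show that these solve the shifted problem efficiently when $\varepsilon\sim k^2$. As emphasised in [14, §1], the two ranges do not overlap. This leaves the following questions.

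- **Q1** Is $\varepsilon\lesssim k$ necessary for $k$-independent convergence, and what is the true number of iterations for $k\ll\varepsilon\le k^2$?
- **Q2** What are the answers when the medium traps rays?
- **Q3** What can be guaranteed when $\varepsilon\sim k^2$ and the shifted problem is solved only to a fixed accuracy?

**The goals of this paper are to answer Q1 and Q2 with matching upper and lower bounds, and to give an upper bound for Q3.** In §1.3 we state two general results about GMRES, and in §1.4 we apply them to (1.1).

**Links with other results in the literature.** Hannukainen [15] uses the stability of the Helmholtz problem to localise the pseudospectra of the preconditioned matrix, and thereby estimates GMRES. Spectral sets formed by removing a disc from the numerical range [6] serve a similar purpose. Part (i) of Theorem 1.5 below is close to these works, and we do not regard it as the main novelty. Bounds of that kind are governed by $\|R\|$, and so can be exponentially large under trapping. The effect of individual resonances on GMRES is studied in [7], without frequency-explicit counts. We know of no earlier proof of a lower bound growing with $\varepsilon/k$, or of a sharp upper bound under trapping, for this preconditioner.

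### 1.3 First main result: general upper and lower bounds on the number of GMRES iterations

In this subsection, $W$ is any contraction on a Hilbert space $\mathcal H$, and $B:=(I-W)/2$.

**Theorem 1.3 (Upper bound for a cluster plus outlying singular values).** *Let $B$ be invertible and $0<t\le1$. Suppose that the spectrum of $(B^*B)^{1/2}$ in $[0,t)$ consists of $\ell\ge0$ eigenvalues $\sigma_1\le\dots\le\sigma_\ell$, counted with multiplicity. Then*

$$
m(\delta)\le\frac{52}{t}\bigg(\sum_{j=1}^\ell\log_2\frac{15t}{\sigma_j}+\log_2\frac6\delta\bigg). \tag{1.5}
$$

**Theorem 1.4 (Lower bound from approximate eigenvectors).** *For each $\alpha\in(0,\pi/2]$ there is $c_\alpha>0$ with the following property. Let $\rho>0$, and suppose that for every $\theta\in[-\alpha,\alpha]$ there is a unit vector $u$ with $\|(W-\mathrm e^{\mathrm i\theta})u\|\le\rho$. Then $m(1/2)\ge c_\alpha/\rho$.*

**The ideas behind Theorem 1.3.** Our starting point is the work of Marchand, Galkowski, Spence and Spence [20] on Helmholtz boundary-integral equations, which builds on the "cluster plus outliers" model of [3] (see also [1]). Their idea is that exponential ill-conditioning need not be expensive: each near-zero eigenvalue can be removed at a cost logarithmic in its modulus, and a Weyl law limits the number of these eigenvalues. Their bound assumes information about the location, number and conditioning of the eigenvalues, and they do not treat preconditioned finite-element systems.

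We apply this idea to singular values, which can be counted rigorously by the min–max principle. The polynomial that removes the outliers is then built from a perturbation determinant, a device we take from Hyvönen and Nevanlinna [18]. No eigenvalue condition numbers appear.

**The ideas behind Theorem 1.4.** A lower bound on $\min_q\|q(B)\|$ would not suffice, since GMRES can do much better than this quantity for every right-hand side [24]. We therefore construct one right-hand side, by superposing approximate eigenvectors. Such superpositions are used in operator theory to produce orthogonal orbits when the spectrum contains a circle [22]. Here only an arc is available, and the dependence on $\rho$ must be sharp.

### 1.4 Second main result: $k$- and $\varepsilon$-explicit bounds for the shifted Laplacian

#### 1.4.1 Statement of assumptions.

Some of the results need the discretisation to resolve the problem.

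- **A1** Either $V=H$, or for every $f\in L^2(\Omega)$ the Galerkin solution $u_h$ exists, is unique, and satisfies $\|u-u_h\|_{H^1_k}\le C_{\rm qo}\min_{v\in V}\|u-v\|_{H^1_k}$, where $u=R_Hf$.
- **A2($\beta$)** Either $V=H$, or $V$ is a finite-element space of fixed degree $p\ge1$ and meshwidth $h$, with $(hk)^pk^\beta\le C_{\rm mesh}$ and
$$\min_{v\in V}\|u-v\|_{H^1_k}\le C_{\rm app}\,h^p(1+hk)\|u\|_{H^{p+1}(\Omega)}\quad\text{for all }u\in C_c^\infty(\Omega).$$

The three constants are independent of $k$. If (1.1) is well posed, then standard finite-element spaces satisfy both assumptions once $h$ is small enough in terms of $k$; for A1 see, e.g., [21].

#### 1.4.2 Upper and lower bounds.

**Theorem 1.5 (Upper bounds).** *Let $0<\delta\le1/2$.*

*(i) If $L$ is invertible, then $m(\delta)\le52(1+\varepsilon\|R\|)\log_2(6/\delta)$. In particular, if (1.1) is nontrapping and A1 holds, then*

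$$
m(\delta)\lesssim(1+\varepsilon/k)\log(1/\delta).
$$

*(ii) Let the obstacle, the coefficients and the space $V$ be arbitrary. Given $K\ge1$, $0<\varepsilon_0\le4K^2$ and $0<\eta<1$, there is a set $J\subset[K,2K]$ of measure at most $\eta K$ such that*

$$
m(\delta)\lesssim\eta^{-1}\varepsilon_0K^{d-2}+\log(1/\delta)\qquad\text{for all }k\in[K,2K]\setminus J\text{ and }\varepsilon\le\varepsilon_0 .
$$

*Here $V$ is fixed as $k$ varies in $[K,2K]$, and the hidden constant is independent of $V$.*

*(iii) If $\partial\Omega_-$, $A$ and $n$ are $C^\infty$, $T_k$ is the DtN map, and A1 holds, then for every $k\geq1$,*

$$
m(\delta)\lesssim\varepsilon k^{d-2}+k^{d-1}\log(2+\varepsilon\|R\|)+\log(1/\delta)\lesssim k^d+\log(1/\delta).
$$

**Theorem 1.6 (Lower bounds).** *If (1.1) has quasimodes of order $\beta$ and A2($\beta$) holds, then*

$$
m(1/2)\gtrsim1+\varepsilon k^{\beta-2}\qquad\text{for all }k\ge1\text{ and }0<\varepsilon\le k^2 .
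$$

*This applies with $\beta=1$ to every problem (1.1), and with $\beta=d$ to the medium of Theorem 1.2.*

Combining Theorems 1.5(i) and 1.6 answers Q1.

**Corollary 1.7 (The largest shift).** *If (1.1) is nontrapping and A1 and A2(1) hold, then $m(1/2)\sim1+\varepsilon/k$. In particular, at any fixed tolerance the number of iterations is bounded as $k\to\infty$ if and only if $\varepsilon=O(k)$.*

#### 1.4.3 Discussion of the bounds.

At fixed tolerance, the results give the following sharp orders. The second row answers Q2.

| Medium | Iterations | When $\varepsilon\sim k^2$ | Largest shift with a bounded count |
|---|---|---|---|
| nontrapping | $1+\varepsilon/k$ | $k$ | $k$ |
| worst-case trapping, most $k$ | $1+\varepsilon k^{d-2}$ | $k^d$ | $k^{2-d}$ |

**Exceptional frequencies do not change the worst case when $\varepsilon\sim k^2$.** In the setting of Theorem 1.5(iii), $L$ has $O(k^{d-1})$ singular values below $k$. Each is at least $\mathrm e^{-Ck}$, and so costs $O(k)$ iterations in (1.5). The other $O(k^d)$ outliers cost $O(k^d)$ iterations in total.

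**Avoiding exceptional frequencies does not restore the nontrapping count.** At most frequencies $\|R_H\|$ is polynomially bounded, whatever the trapping [19]. Nevertheless, the lower bound for the medium of Theorem 1.2 holds at every frequency.

### 1.5 Inexact solution of the shifted problem

Suppose that $(L-\mathrm i\varepsilon)^{-1}$ is replaced by a linear operator $S$, such as a fixed number of multigrid cycles. Then (1.4) can fail, but any convergent solver for the shifted problem still gives a count that is polynomial in $1+\varepsilon\|R\|$.

**Theorem 1.8 (Inexact solves).** *Let $V$ be finite dimensional, let $L$ be invertible, and suppose that $\|I-(L-\mathrm i\varepsilon)S\|\le\sin\vartheta$ with $0\le\vartheta<\pi/2$. Then, for every $\gamma>\pi/(\pi-2\vartheta)$, GMRES applied to $LS$ satisfies*

$$
m(\delta)\le C(\gamma,\vartheta)\,(1+\varepsilon\|R\|)^\gamma\log(1/\delta).
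$$

For a nontrapping problem satisfying A1, with $\varepsilon\sim k^2$, this is $O(k^\gamma)$ iterations at fixed tolerance. The exponent can be made arbitrarily close to $1$ with an inner accuracy independent of $k$.

## 2 Proofs of Theorems 1.3, 1.4 and 1.8

We write $s_1(X)\ge s_2(X)\ge\cdots$ for the singular values (approximation numbers) of a bounded operator $X$. If $X$ has finite rank, then

$$
|\det(I+X)|\le\prod_j\big(1+s_j(X)\big),\qquad|\det(I+X)|\,\|(I+X)^{-1}\|\le\prod_j\big(1+s_j(X)\big), \tag{2.1}
$$

the second whenever $I+X$ is invertible [13, §IV.1 and Theorem V.5.1].

### 2.1 Proof of Theorem 1.3

**Step 1: a polynomial that is small on the cluster.** Let $Z:=I-B$, so that $\|Z\|\le1$. Set $M:=\lceil12/t\rceil\le13/t$ and $r:=M/(M+1)$, and define

$$
G_0:=(I+MB)^{-1}=(1-r)\sum_{j\ge0}r^jZ^j,\qquad G:=\frac{1-r}{1-r^{4M}}\sum_{j=0}^{4M-1}r^jZ^j .
$$

Both are contractions. Moreover $G=g(B)$ for a polynomial $g$ of degree less than $4M$ with $g(0)=1$.

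Since $r^M\le1/2$, the number $a:=r^{4M}/(1-r^{4M})$ is at most $1/15$. Using $I-G_0=MBG_0$ and $I-Z^{4M}=B\sum_{j<4M}Z^j$, we find

$$
G=\big(I+a(I-Z^{4M})\big)G_0,\qquad I-G=\Big(I-\frac aM\sum_{j<4M}Z^j\Big)(I-G_0).
$$

Also $G_0=M^{-1}(I-G_0)B^{-1}$ and $(I-G_0)^{-1}=I+M^{-1}B^{-1}$. Therefore $I-G$ is invertible, and

$$
\|Gv\|\le\frac3M\|B^{-1}v\|\quad(v\in\mathcal H),\qquad s_j\big((I-G)^{-1}\big)\le\frac{15}{11}\Big(1+\frac1{M\sigma_j}\Big)\quad(j\le\ell). \tag{2.2}
$$

Let $\Pi$ be the spectral projection of $BB^*$ onto $[0,t^2)$. It has rank $\ell$, and $\|B^{-1}(I-\Pi)\|\le1/t$. With $E:=G(I-\Pi)$ and $F:=G\Pi$, we obtain

$$
G=E+F,\qquad\|E\|\le\tfrac14,\qquad\|F\|\le1,\qquad\operatorname{rank}F\le\ell .
$$

**Step 2: removing the outliers.** For $|w|<4$ let

$$
F_w:=w(I-wE)^{-1}F,\qquad D(w):=\det(I-F_w)=\sum_{j\ge0}D_jw^j .
$$

Then $I-wG=(I-wE)(I-F_w)$, so the zeros of $D$ are the reciprocals of the outlying eigenvalues of $G$. By (2.1), the meromorphic function $\Phi(w):=D(w)(I-wG)^{-1}$ is locally bounded, and hence holomorphic, in $|w|<4$. On $|w|=2$ we have $\|(I-wE)^{-1}\|\le2$ and $\|F_w\|\le4$, so

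$$
|D(w)|\le5^\ell,\qquad\|\Phi(w)\|\le2\cdot5^\ell .
$$

The coefficient of $w^N$ in $\Phi$ is $Q_N(G)$, where $Q_N(z):=\sum_{j=0}^ND_jz^{N-j}$. Cauchy's estimates give

$$
\|Q_N(G)\|\le2\cdot5^\ell2^{-N},\qquad|Q_N(1)-D(1)|\le\sum_{j>N}|D_j|\le5^\ell2^{-N}. \tag{2.3}
$$

**Step 3: normalisation.** We have $(I-F_1)^{-1}=(I-G)^{-1}(I-E)=I+(I-G)^{-1}F$. By (2.1), (2.2) and $\sigma_j<t$,

$$
\frac1{|D(1)|}\le\prod_{j=1}^\ell\Big(1+\frac{15}{11}\Big(1+\frac t{12\sigma_j}\Big)\Big)\le\prod_{j=1}^\ell\frac{3t}{\sigma_j}.
$$

Choose $N:=\big\lceil\log_2(3/\delta)+\sum_{j\le\ell}\log_2(15t/\sigma_j)\big\rceil$. Then $x:=5^\ell2^{-N}/|D(1)|\le\delta/3$. By (2.3), $Q_N(1)\ne0$, and $q:=(Q_N\circ g)/Q_N(1)$ satisfies

$$
q(0)=1,\qquad\|q(B)\|\le\frac{2x}{1-x}\le\delta,\qquad\deg q\le4MN\le\frac{52N}t .
$$

This proves (1.5). $\square$

### 2.2 Proof of Theorem 1.4

Since $m(1/2)\ge1$, we may assume that $\rho$ is small in terms of $\alpha$. Then $N:=\lfloor1/(100\rho)\rfloor$ is large.

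For $j\in\mathbb Z/N\mathbb Z$, let $|j|$ be the distance from $j$ to $N\mathbb Z$, let $\langle j\rangle:=1+|j|$, and let $\zeta_j:=\mathrm e^{2\pi\mathrm ij/N}$. We use repeatedly that

$$
|\zeta_i-\zeta_j|\ge\frac{4|i-j|}N,\qquad\sum_j\langle j\rangle^{-2}\le\frac{\pi^2}3-1<2.3 .
$$

Let $\mathcal J:=\{j:2\pi|j|/N\le\alpha\}$. For $j\in\mathcal J$, choose a unit vector $u_j$ such that $r_j:=(W-\zeta_j)u_j$ has norm at most $\rho$.

**Step 1: making the vectors almost orthonormal.** Let $\varphi_j(z):=N^{-1}\sum_{s=0}^{N-1}(z/\zeta_j)^s$. For any vectors $y_j$, the Cauchy–Schwarz inequality, the bound $\|W\|\le1$ and Parseval's identity give

$$
\Big\|\sum_j\varphi_j(W)y_j\Big\|^2\le\frac1N\sum_{s=0}^{N-1}\Big\|\sum_j\zeta_j^{-s}y_j\Big\|^2=\sum_j\|y_j\|^2. \tag{2.4}
$$

Define $X:\ell^2(\mathcal J)\to\mathcal H$ by $Xc:=\sum_{j\in\mathcal J}c_j\varphi_j(W)u_j$, and let $\Lambda:=\operatorname{diag}(\zeta_j)_{j\in\mathcal J}$. By (2.4), $\|X\|\le1$ and $\|WX-X\Lambda\|\le\rho$. Telescoping gives $\|W^sX-X\Lambda^s\|\le s\rho$, and hence

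$$
\|X\Lambda^sc\|\le\|Xc\|+N\rho\|c\|\qquad(0\le s<N).
$$

Similarly $\|\varphi_j(W)u_j-u_j\|\le N\rho$. By Parseval's identity again,

$$
\frac1N\sum_{s=0}^{N-1}\|X\Lambda^sc\|^2=\sum_{j\in\mathcal J}|c_j|^2\|\varphi_j(W)u_j\|^2\ge(1-N\rho)^2\|c\|^2 .
$$

Together these imply

$$
\|Xc\|\ge(1-2N\rho)\|c\|. \tag{2.5}
$$

Our right-hand side is $b:=Xw$, where $w_j:=\langle j\rangle^{-1}$. It satisfies $0<\|b\|<1.52$.

**Step 2: polynomials act on $b$ almost diagonally.** Let $Q$ be a polynomial of degree at most $N/13$, and set

$$
\Sigma^2:=\sum_{j\in\mathbb Z/N\mathbb Z}\frac{|Q(\zeta_j)|^2}{\langle j\rangle^2},\qquad\Sigma_{\mathcal J}^2:=\sum_{j\in\mathcal J}\frac{|Q(\zeta_j)|^2}{\langle j\rangle^2},\qquad Q^{[j]}(z):=\frac{Q(z)-Q(\zeta_j)}{z-\zeta_j}.
$$

Then $Q(W)b-XQ(\Lambda)w=\sum_{j\in\mathcal J}w_j\varphi_j(W)Q^{[j]}(W)r_j$. Let $\|\cdot\|_\infty$ denote the maximum on the unit circle. By (2.4) and von Neumann's inequality,

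$$
\|Q(W)b-XQ(\Lambda)w\|^2\le\rho^2\sum_{j\in\mathcal J}\langle j\rangle^{-2}\|Q^{[j]}\|_\infty^2. \tag{2.6}
$$

Every point of the circle is within arc length $2\pi/N$ of some $\zeta_i$ with $i\ne j$. Since $2\pi/13<1/2$, Bernstein's inequality gives

$$
\|Q^{[j]}\|_\infty\le2\max_{i\ne j}|Q^{[j]}(\zeta_i)|\le\frac N2\max_{i\ne j}\frac{|Q(\zeta_i)|+|Q(\zeta_j)|}{|i-j|}\le\frac{3N}2\Big(\sum_i\frac{|Q(\zeta_i)|^2}{\langle i-j\rangle^2}\Big)^{1/2}.
$$

Because $\langle i\rangle\le\langle j\rangle+\langle i-j\rangle$,

$$
\sum_j\langle j\rangle^{-2}\langle i-j\rangle^{-2}\le\langle i\rangle^{-2}\sum_j\big(\langle j\rangle^{-1}+\langle i-j\rangle^{-1}\big)^2\le9.2\,\langle i\rangle^{-2}.
$$

The right-hand side of (2.6) is therefore at most $(5N\rho\Sigma)^2$. Since $\|Q(\Lambda)w\|=\Sigma_{\mathcal J}$, (2.5) yields

$$
\|Q(W)b\|\ge(1-2N\rho)\Sigma_{\mathcal J}-5N\rho\,\Sigma. \tag{2.7}
$$

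**Step 3: controlling the polynomial off the arc.** Let $m:=\lfloor cN\rfloor\ge1$, where $0<c\le\min\{1/26,\alpha/(4\pi)\}$ is fixed below. The $m$th GMRES residual has the form $q(W)b$ with $\deg q\le m$ and $q(1)=1$. Set

$$
Q(z):=q(z)\Big(\frac{1+z}2\Big)^{N'},\qquad N':=\lfloor N/26\rfloor .
$$

Then $\deg Q\le N/13$, $\|Q(W)b\|\le\|q(W)b\|$, and $\Sigma_{\mathcal J}\ge|Q(1)|=1$.

Let $s:=\lfloor\alpha N/(4\pi m)\rfloor\ge\alpha N/(8\pi m)$. The nodes $\zeta_{si}$, $0\le i\le m$, have arguments in $[0,\alpha/2]$. Hence $|q(\zeta_{si})|\le N\Sigma_{\mathcal J}\cos(\alpha/4)^{-N'}$. Lagrange interpolation at these nodes gives

$$
\|q\|_\infty\le\sum_{i=0}^m\frac{2^m\,|q(\zeta_{si})|}{(4s/N)^m\,i!\,(m-i)!}\le\frac{(N/s)^m}{m!}\max_i|q(\zeta_{si})|\le\Big(\frac{8\pi\mathrm e}\alpha\Big)^m\max_i|q(\zeta_{si})| .
$$

For $j\notin\mathcal J$ we have $|1+\zeta_j|/2\le\cos(\alpha/2)$, and so

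$$
|Q(\zeta_j)|\le N\Big(\frac{8\pi\mathrm e}\alpha\Big)^{cN}\Big(\frac{\cos(\alpha/2)}{\cos(\alpha/4)}\Big)^{N'}\Sigma_{\mathcal J}\le\Sigma_{\mathcal J},
$$

provided that $c$ is small and then $N$ is large, both in terms of $\alpha$ only. Thus $\Sigma\le2\Sigma_{\mathcal J}$, and (2.7) gives

$$
\|q(W)b\|\ge1-12N\rho\ge0.88>\|b\|/2 .
$$

Therefore $m(1/2)\ge m+1>cN\ge c/(200\rho)$. $\square$

### 2.3 Proof of Theorem 1.8

In this proof, constants depend only on $\gamma$ and $\vartheta$. Let $Y:=(L-\mathrm i\varepsilon)S$, $\widetilde B:=LS=BY$, and $\varkappa:=1+\varepsilon\|R\|$. Then $\|Y\|\le2$, $\|\widetilde B\|\le2$ and $\|\widetilde B^{-1}\|\le C\varkappa$.

By the condition on $\gamma$, there is $\psi\in(\pi/2,\pi)$ with $\psi/\gamma<\pi/2-\vartheta$. By (1.4), $\operatorname{Re}(Bv,v)\ge0$ for all $v$. Hence, for $w\ne0$ with $|\arg w|\le\psi/\gamma$,

$$
\operatorname{Re}\big((w+\widetilde B)v,Yv\big)\ge\operatorname{Re}\big(w(v,Yv)\big)\ge\big(\cos(\psi/\gamma)-\sin\vartheta\big)|w|\,\|v\|^2 .
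$$

It follows that $\|w(w+\widetilde B)^{-1}\|\le C$. Since $(w+\widetilde B)^{-1}=\widetilde B^{-1}\big(I-w(w+\widetilde B)^{-1}\big)$, we obtain $\|(w+\widetilde B)^{-1}\|\le C\varkappa$ throughout this sector.

For $\tau\ge1$ we use the Mittag-Leffler function

$$
\sum_{j\ge0}\frac{(-\tau\widetilde B)^j}{\Gamma(1+j/\gamma)}=\frac1{2\pi\mathrm i}\int_{\mathcal C_r}\mathrm e^zz^{1/\gamma-1}\big(z^{1/\gamma}+\tau\widetilde B\big)^{-1}\,\mathrm dz. \tag{2.8}
$$

Here $\mathcal C_r$ consists of the rays $\arg z=\pm\psi$, $|z|\ge r$, and the arc $|z|=r$, $|\arg z|\le\psi$. For large $r$, (2.8) follows from the Neumann series and Hankel's formula for $1/\Gamma$. By Cauchy's theorem it then holds for $r=1$. The operator (2.8) thus has norm at most $C\varkappa/\tau$, which is at most $1/4$ when $\tau=C'\varkappa$ with $C'$ large.

Since $\Gamma(1+x)\ge(x/\mathrm e)^x$, the $j$th term of the series has norm at most $8^{-j}$ once $j\ge\mathrm e\gamma(16\tau)^\gamma$. Truncating there gives a polynomial $q$ with $q(0)=1$, $\deg q\le C\varkappa^\gamma$ and $\|q(\widetilde B)\|\le1/2$. Taking powers of $q$ completes the proof. $\square$

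## 3 Weyl asymptotics for the outliers, and the proof of Theorem 1.5

### 3.1 Preliminary bounds and the proof of Part (i)

If $u=Rf$ or $u=R^*f$, then taking real parts and using (1.2) gives $e(u,u)\le k^2\|u\|^2+\|f\|\|u\|$. Hence

$$
e(u,u)^{1/2}\le k\|u\|+\|f\|/(2k). \tag{3.1}
$$

Under A1, taking $v=0$ shows that $\|Rf\|_{H^1_k}\le(1+C_{\rm qo})\|R_Hf\|_{H^1_k}$. By (3.1) and the min–max principle, there is then $C_1\ge1$ such that

$$
s_j(R)\le C_1\big(s_j(R_H)+k^{-2}\big)\qquad\text{for all }j. \tag{3.2}
$$

To prove Part (i), apply Theorem 1.3 with $t=(1+\varepsilon\|R\|)^{-1}$. By (1.3), $\ell=0$, which gives the first assertion. The second follows from (3.2) with $j=1$. $\square$

For Parts (ii) and (iii) we instead take $t=1/2$; then $\ell$ is finite because $B-I$ is compact. By (1.3), each outlier satisfies $2<1/\sigma_j\le1+\varepsilon s_j(R)$. Theorem 1.3 therefore gives

$$
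m(\delta)\lesssim\mathcal L(k,\varepsilon)+\log(1/\delta),\qquad\text{where}\qquad\mathcal L(k,\varepsilon):=\sum_{j:\ \varepsilon s_j(R)>1}\big(1+\log(\varepsilon s_j(R))\big). \tag{3.3}
$$

Note that $\mathcal L$ is nondecreasing in $\varepsilon$.

**Lemma 3.1 (Reduction to $O(K^d)$ dimensions).** *Given $K\ge1$ and $V$, there is an orthogonal projection $\Pi$ on $\mathcal H$ of rank $\lesssim K^d$ such that, whenever $k\in[K,2K]$ and $L$ is invertible,*

$$
s_j(R)\le4s_j(\Pi R\Pi)+\frac1{8K^2}\qquad\text{for all }j .
$$

*Proof.* Let $\Pi$ project onto the eigenfunctions of the form $e$ on $V$ with eigenvalues at most $(32K)^2$. By the min–max principle, these eigenvalues are bounded below by a fixed multiple of the Neumann eigenvalues of $\Omega$. Weyl's law for the Lipschitz set $\Omega$ thus gives $\operatorname{rank}\Pi\lesssim K^d$, uniformly in $V$.

For $u=Rf$ or $u=R^*f$, (3.1) gives

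$$
\|(I-\Pi)u\|\le\frac{e(u,u)^{1/2}}{32K}\le\frac{\|u\|}2+\frac{\|f\|}{64K^2},\qquad\text{so that}\qquad\|u\|\le2\|\Pi u\|+\frac{\|f\|}{32K^2}.
$$

Hence $s_j(R)\le2s_j(\Pi R)+(32K^2)^{-1}$ and $s_j(\Pi R)=s_j(R^*\Pi)\le2s_j(\Pi R^*\Pi)+(32K^2)^{-1}$. Combining these proves the lemma. $\square$

### 3.2 Proof of Part (ii)

We bound the integral of $\mathcal L$ over $k$ by a determinant version of the classical spectral-averaging argument.

The operator $T_z$, and hence the form $a_z$, is holomorphic for $z$ in the upper half-plane and in a neighbourhood of $(0,\infty)$. For $\operatorname{Im}z>0$,

$$
-\operatorname{Im}\big(\overline z\,a_z(v,v)\big)\ge(\operatorname{Im}z)\big(e(v,v)+|z|^2\|v\|^2\big). \tag{3.4}
$$

Indeed, the boundary term contributes $\operatorname{Im}(\overline z\langle T_zv,v\rangle_\Gamma)$, which is nonnegative. This is immediate for $T_z=\mathrm iz$. For the DtN map it follows from Green's identity $-\langle T_zv,v\rangle_\Gamma=\int_{\mathbb R^d\setminus\Omega_{\rm tr}}(|\nabla U|^2-z^2|U|^2)$, where $U$ is the decaying Helmholtz extension of $v$.

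By (3.4), the solution operator $R(z)$ on $\mathcal H$ exists for $\operatorname{Im}z>0$, and $\operatorname{Im}(zR(z)f,f)\ge(\operatorname{Im}z)\|zR(z)f\|^2$. By analytic Fredholm theory, $R(z)$ continues holomorphically across $(0,\infty)$ away from a discrete set.

Let $\Pi$ be as in Lemma 3.1, let $N$ be its rank, and regard $Y(z):=z\Pi R(z)\Pi$ as an $N\times N$ matrix. Then

$$
\operatorname{Im}(Y(z)f,f)\ge0,\qquad\|Y(z)\|\le1/\operatorname{Im}z .
$$

Set $\tau:=8\varepsilon_0/K$. Since $\|(I-\mathrm i\tau Y)f\|^2\ge\|f\|^2+\tau^2\|Yf\|^2$, the function

$$
\Psi(z):=\log|\det(I-\mathrm i\tau Y(z))|\ \ge\ \frac12\sum_j\log\big(1+\tau^2s_j(Y(z))^2\big)
$$

is nonnegative and harmonic in the upper half-plane. Furthermore, $\Psi(\mathrm iy)\le N\tau/y$. A nonnegative harmonic function dominates the Poisson integral of its boundary values, so

$$
\frac1\pi\int_K^{2K}\frac{y\,\Psi(k)}{k^2+y^2}\,\mathrm dk\le\frac{N\tau}y .
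$$

Multiplying by $y$ and letting $y\to\infty$, we obtain

$$
\int_K^{2K}\Psi(k)\,\mathrm dk\le\pi N\tau\lesssim\varepsilon_0K^{d-1}. \tag{3.5}
$$

Suppose that $k\in[K,2K]$ and $\varepsilon_0s_j(R)>1$. Since $\varepsilon_0\le4K^2$, Lemma 3.1 gives

$$
\varepsilon_0s_j(R)\le8\varepsilon_0s_j(\Pi R\Pi)\le\tau s_j(Y(k)).
$$

As $1+\log x\le\frac32\log(1+x^2)$ for $x\ge1$, it follows that $\mathcal L(k,\varepsilon_0)\le3\Psi(k)$.

By (3.5) and Markov's inequality, $\mathcal L(k,\varepsilon_0)\lesssim\eta^{-1}\varepsilon_0K^{d-2}$ outside a set $J$ of measure at most $\eta K$. We include in $J$ the finitely many $k$ for which $L$ is singular. Part (ii) now follows from (3.3). $\square$

### 3.3 Proof of Part (iii)

Write $\Omega_{\rm tr}=\{|x|<r_0\}$, and let $P^\sharp$ be the self-adjoint Dirichlet realisation of $P$ on $\Omega_+\cap\{|x|<r_0+2\}$. We use three known results, which hold under the smoothness assumptions of Part (iii).

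- **(a)** The number of eigenvalues of $P^\sharp$ in $[0,\lambda^2]$ is $c\lambda^d+O(\lambda^{d-1})$ as $\lambda\to\infty$ [23, Theorem 1.2.1].
- **(b)** $\|R_H\|\le C\mathrm e^{Ck}$ for $k\ge1$ [2, 25].
- **(c)** If $v$ is outgoing and $(-\Delta-k^2)v=g$ in $\mathbb R^d$, with $g$ supported in $\overline{\Omega_{\rm tr}}$, then $\|v\|_{H^1(|x|<r_0+2)}\lesssim\|g\|_{L^2}$. This is the nontrapping estimate for free space; see, e.g., [10].

**Lemma 3.2 (Weyl bound for the outliers).** *Let $\mathcal N(t):=\#\{j:s_j(R)>1/t\}$. Under the assumptions of Part (iii), $\mathcal N(t)\lesssim(t+k)k^{d-2}$ for $0<t\le k^2$.*

*Proof.* First let $V=H$. There is a space of dimension $\mathcal N(t)$ of functions $f$ for which $u:=R_Hf$ satisfies $\|f\|\le t\|u\|$. Extend $f$ by zero, and extend $u$ as the outgoing solution in $\Omega_+$.

Let $\chi_0$ be smooth, equal to $0$ near the obstacle and near the supports of $I-A$ and $1-n$, and equal to $1$ outside a compact subset of $\Omega_{\rm tr}$. Then $(-\Delta-k^2)(\chi_0u)=\chi_0f-[\Delta,\chi_0]u$. By (c) and (3.1),

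$$
\|u\|_{H^1(r_0<|x|<r_0+2)}\lesssim\|f\|+k\|u\|\le(t+k)\|u\| .
$$

Let $\chi_1\in C_c^\infty(\{|x|<r_0+2\})$ equal $1$ for $|x|\le r_0+1$. Then $\chi_1u$ lies in the domain of $P^\sharp$ and, in the weighted $L^2$ norm on the larger set,

$$
\|(P^\sharp-k^2)\chi_1u\|\le C(t+k)\|\chi_1u\| .
$$

The map $f\mapsto\chi_1u$ is injective. By the spectral theorem, $P^\sharp$ has at least $\mathcal N(t)$ eigenvalues within distance $C(t+k)$ of $k^2$. By (a), there are $\lesssim(t+k)k^{d-2}$ such eigenvalues.

Now let $V$ satisfy A1. If $t\le k^2/(2C_1)$, then (3.2) shows that $s_j(R)>1/t$ implies $s_j(R_H)>1/(2C_1t)$, so the bound follows from the case $V=H$. If $k^2/(2C_1)<t\le k^2$, then Lemma 3.1 with $K=k$ gives $\mathcal N(t)\le\operatorname{rank}\Pi\lesssim k^d\lesssim tk^{d-2}$. $\square$

Since $\mathcal N(t)=0$ for $t\le1/\|R\|$, Lemma 3.2 gives

$$
\mathcal L(k,\varepsilon)=\mathcal N(\varepsilon)+\int_0^\varepsilon\mathcal N(t)\,\frac{\mathrm dt}t\lesssim\varepsilon k^{d-2}+k^{d-1}\log(2+\varepsilon\|R\|).
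$$

By (b) and (3.2), the logarithm is $\lesssim k$. Part (iii) follows from (3.3). $\square$

## 4 Quasimodes, and the proofs of Theorems 1.6 and 1.2

### 4.1 Proof of Theorem 1.6

Since $m(1/2)\ge1$, we may assume that $k$ is large. We claim that for every real $\mu$ with $|\mu|\le k^2/2$ there is a unit vector $v$ in the domain of $L$ with

$$
\|(L-\mu)v\|\lesssim k^{2-\beta}. \tag{4.1}
$$

Let $\kappa^2:=k^2+\mu$ and $u:=u_\kappa$. If $V=H$, take $v=u$.

Otherwise, let $\widetilde a:=a_k+2k^2(\cdot,\cdot)$. By (1.2), this form is continuous and coercive in $\|\cdot\|_{H^1_k}$, uniformly in $k$. Define $u_h\in V$ by $\widetilde a(u_h,w)=\widetilde a(u,w)$ for all $w\in V$. Céa's lemma, A2($\beta$) and Definition 1.1 give $\|u-u_h\|\lesssim(hk)^p\lesssim k^{-\beta}$. For $w\in V$,

$$
\big((L-\mu)u_h,w\big)=\big((P-\kappa^2)u,w\big)+(2k^2+\mu)(u-u_h,w).
$$

Thus $v:=u_h/\|u_h\|$ satisfies (4.1).

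Next, set $\zeta(\mu):=-(\mu+\mathrm i\varepsilon)/(\mu-\mathrm i\varepsilon)=\exp(-2\mathrm i\arctan(\mu/\varepsilon))$. By (1.3) and (1.4),

$$
\big(W-\zeta(\mu)\big)v=\frac{2\mathrm i\varepsilon}{\mu-\mathrm i\varepsilon}(L-\mathrm i\varepsilon)^{-1}(L-\mu)v ,
$$

and this has norm $\lesssim k^{2-\beta}/\varepsilon$. Since $\varepsilon\le k^2$, the points $\zeta(\mu)$ cover the arc $|\arg\zeta|\le1/2$. Theorem 1.4 with $\alpha=1/2$ gives $m(1/2)\gtrsim\varepsilon k^{\beta-2}$. $\square$

### 4.2 Proof of Theorem 1.2

We use part of a sphere with irrational cone angles. Its frequencies are determined by a linear form in the mode numbers, and the next lemma shows that the values of this form have no large gaps. The lemma is an instance of classical inhomogeneous approximation by algebraic numbers. Let $\omega:=2^{1/d}$.

**Lemma 4.1.** *For every sufficiently large real $x$, there are positive integers $j,m_1,\dots,m_{d-1}$ with*

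$$
\omega^im_i\ge\frac x8\quad(1\le i\le d-1),\qquad\Big|2j+\sum_{i=1}^{d-1}\omega^im_i-x\Big|\le Cx^{1-d}.
$$

*Proof.* Let $\omega':=\mathrm e^{2\pi\mathrm i/d}\omega$. For $y=(y_0,\dots,y_{d-1})\in\mathbb R^d$, set $\iota_1(y):=\sum_iy_i\omega^i$ and $\iota_2(y):=\sum_iy_i(\omega')^i$. Then $\iota:=(\iota_1,\iota_2)$ is a real-linear isomorphism onto $\mathbb R\times\mathbb R$ if $d=2$, and onto $\mathbb R\times\mathbb C$ if $d=3$.

The number $\omega-1\in(0,1)$ is a unit of $\mathbb Z[\omega]$, and $(\omega-1)|\omega'-1|^{d-1}=1$. Multiplying the two coordinates by $(\omega-1)^s$ and $(\omega'-1)^s$, with $s\in\mathbb Z$, therefore maps the lattice $\iota(\mathbb Z^d)$ onto itself. This lattice has finite covering radius. Choosing $s\ge0$ with $|\omega'-1|^s\sim X$, we conclude that for every $X\ge1$ and $y\in\mathbb R^d$ there is $z\in\mathbb Z^d$ with

$$
|z-y|\le CX,\qquad|\iota_1(z-y)|\le CX^{1-d}.
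$$

Apply this with $\omega^iy_i=3x/32$ for $i\ge1$, with $y_0$ determined by $\iota_1(y)=x/2$, and with $X=cx$ for a small fixed $c>0$. Then $j:=z_0$ and $m_i:=2z_i$ have the required properties. $\square$

**The model metric.** On $\mathcal I\times(\mathbb R/2\pi\mathbb Z)^{d-1}$, consider

$$
\begin{aligned}
g&=\mathrm d\theta^2+\omega^{-2}\cos^2\theta\,\mathrm d\phi_1^2,&&\mathcal I=(-\pi/2,\pi/2),&&\text{if }d=2,\\
g&=\mathrm d\theta^2+\omega^{-2}\cos^2\theta\,\mathrm d\phi_1^2+\omega^{-4}\sin^2\theta\,\mathrm d\phi_2^2,&&\mathcal I=(0,\pi/2),&&\text{if }d=3.
\end{aligned}
$$

Let $b_i:=\omega^im_i$. For $\psi=F(\theta)\exp(\mathrm i\sum_im_i\phi_i)$, the equation $-\Delta_g\psi=\lambda\psi$ becomes

$$
-w^{-1}(wF')'+UF=\lambda F, \tag{4.2}
$$

where $w=\cos\theta$ and $U=b_1^2/\cos^2\theta$ if $d=2$, while $w=\sin\theta\cos\theta$ and $U=b_1^2/\cos^2\theta+b_2^2/\sin^2\theta$ if $d=3$. By the differential equation for the Jacobi polynomials $\mathsf P_j^{(\cdot,\cdot)}$, (4.2) is solved by

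$$
F=\cos^{b_1}\!\theta\ \mathsf P_{2j}^{(b_1,b_1)}(\sin\theta)\quad(d=2),\qquad F=\cos^{b_1}\!\theta\,\sin^{b_2}\!\theta\ \mathsf P_j^{(b_2,b_1)}(\cos2\theta)\quad(d=3),
$$

with $\lambda=\nu(\nu+d-1)$ and $\nu:=2j+\sum_ib_i$. We normalise $F$ in $L^2(\mathcal I,w\,\mathrm d\theta)$.

Given a large $\kappa$, define $x>0$ by $x(x+d-1)=\kappa^2$, and take $j$ and $m_i$ from Lemma 4.1. Then

$$
|\lambda-\kappa^2|\le C\kappa^{2-d}. \tag{4.3}
$$

**Localisation.** Let $\mathcal I_0\subset\mathcal I$ be the compact interval on which $\cos\theta\ge1/20$ and, if $d=3$, also $\sin\theta\ge1/20$. Since $b_i\ge x/8$, we have $U\ge6x^2\ge2\lambda$ outside $\mathcal I_0$.

Let $\chi$ be real, smooth on $\overline{\mathcal I}$, and zero on $\mathcal I_0$. Multiply (4.2) by $\chi^2Fw$ and integrate by parts. There are no boundary terms, because $F$ vanishes to high order at the ends of $\mathcal I$. This gives

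$$
\int_{\mathcal I}\big(|(\chi F)'|^2+\lambda\chi^2F^2\big)w\,\mathrm d\theta\le\int_{\mathcal I}(\chi')^2F^2w\,\mathrm d\theta .
$$

Apply this to a finite chain of such cut-offs, each equal to $1$ on the support of the next. Each step gains a factor $C/\lambda$. Hence, outside any fixed neighbourhood of $\mathcal I_0$, both $F$ and $F'$ are $O(\kappa^{-N})$ in $L^2(w\,\mathrm d\theta)$ for every $N$.

**The medium.** Choose open intervals with $\mathcal I_0\subset\mathcal I_1\Subset\mathcal I_2\Subset\mathcal I$. Identify $\mathcal I_2\times(\mathbb R/2\pi\mathbb Z)^{d-1}$ diffeomorphically with an annulus ($d=2$) or a toroidal shell ($d=3$) compactly contained in $\Omega_{\rm tr}$. A partition of unity gives a smooth metric on $\mathbb R^d$, still denoted by $g$, that equals the model metric over $\mathcal I_1$ and is Euclidean outside the shell. Set

$$
n:=\sqrt{\det g},\qquad A:=n\,g^{-1}.
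$$

Then $P=-\Delta_g$, and $(\cdot,\cdot)$ is the Riemannian $L^2$ inner product. These coefficients do not depend on $\kappa$.

Let $\chi_1\in C_c^\infty(\mathcal I_1)$ equal $1$ near $\mathcal I_0$, and set $u_\kappa:=\chi_1\psi/\|\chi_1\psi\|$. By the localisation, $\|\chi_1\psi\|\sim1$ and $\|[P,\chi_1]\psi\|=O(\kappa^{-N})$ for every $N$. With (4.3), this gives $\|(P-\kappa^2)u_\kappa\|\le C\kappa^{2-d}$. Finally, interior elliptic regularity for $-\Delta_g\psi=\lambda\psi$ on the model manifold gives $\|u_\kappa\|_{H^s}\le C_s\kappa^s$. $\square$

## 5 Conclusions

**Without trapping, a shift $\varepsilon$ costs $1+\varepsilon/k$ iterations.** The sufficient condition of [11] therefore has the optimal order. The linear growth observed when $\varepsilon\sim k^2$ is the true worst-case behaviour.

**With trapping, the sharp general bound is given by the Weyl law.** The quantity $\varepsilon k^{d-2}$ is the Weyl estimate for the number of modes whose squared frequency lies within $\varepsilon$ of $k^2$. At most frequencies GMRES needs only a bounded number of iterations per such mode, however ill conditioned the problem is. The medium of Theorem 1.2 shows that this many can be necessary.

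**What is not proved here.** All the results are for exact arithmetic. The lower bounds concern the worst right-hand side, and particular data may converge faster. We do not claim that the exponent in Theorem 1.8 is sharp. Finally, (1.4) relies on the sign condition in (1.2), and so truncation by a perfectly matched layer is not covered. Some related field-of-values estimates for absorbing media can be found in [16].
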